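\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{3mm}{3mm}\par\medskip}

\title{{\large\bf A short proof that planar graphs are $(4,2)$-choosable}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the following theorem of Zhu: a planar graph
can be coloured from lists of size $4$ whenever the lists of adjacent vertices
share at most two colours. The induction allows one pair of colours to be
forbidden on a boundary edge. It then needs only two operations: splitting
along a chord, and deleting one vertex.

\noindent{\bf Keywords:} planar graph; list colouring; choosability with
separation.
\end{abstract}

\section{Introduction}

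Let $G$ be a finite simple graph. A {\em list assignment} $L$ gives every
vertex $v$ a set $L(v)$ of colours, and an {\em $L$-colouring} is a proper
colouring in which every vertex takes a colour from its own list.

Thomassen \cite{Thomassen} showed that lists of size $5$ always suffice for a
planar graph, and Voigt \cite{Voigt} showed that lists of size $4$ do not. By
an example of Mirzakhani \cite{Mirzakhani}, lists of size $4$ can fail even if
adjacent vertices have at most three colours in common. They suffice if
adjacent vertices have at most one colour in common. This was proved by
Kratochv\'{i}l, Tuza and Voigt \cite{KTV}, who asked what happens for two
common colours.

\begin{definition}
A list assignment $L$ is a {\em $(\star,s)$-list assignment} if the lists of
any two adjacent vertices share at most $s$ colours. A graph is
{\em $(k,s)$-choosable} if it has an $L$-colouring for every $(\star,s)$-list
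assignment $L$ whose lists have size at least $k$.
\end{definition}

Partial answers were obtained by Berikkyzy et al.\ \cite{BCD}, who excluded
certain chorded cycles, and by Smith-Roberge \cite{Smith}, who excluded
triangles whose three lists have two colours in common. The question was
settled by Zhu \cite{Zhu}.

\begin{theorem}[Zhu]\label{main}
All planar graphs are $(4,2)$-choosable.
\end{theorem}

This paper gives a simpler, self-contained proof of Theorem \ref{main}. It
builds on Zhu's proof, which is the only earlier one we know. Zhu adapts
Thomassen's induction on near-triangulations by allowing two precolourings of
a root edge, and by passing the loss of one colour from a boundary vertex to
the next. We keep both ideas. The main difficulty in his proof is a chord
separating that vertex from the root edge. To cross it he shows that the chord
can be coloured in two ways \cite[Claim 1]{Zhu}, by a long analysis that
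deletes two and then three vertices and determines the lists around them.

Here the ability to avoid one colouring of a boundary edge is made part of the
induction hypothesis, so that all chords are treated alike. The key
observation is that this costs no further reduction: a colouring of an edge
can be avoided by the same one-vertex deletion that avoids a colour at a
vertex. This replaces the long analysis by the few lines of Claim \ref{clm}
below. Moreover, extending a single precolouring becomes a special case, by a
change of root. So the separate reduction for it in \cite{Zhu} is not needed,
and neither are the preliminary treatments of the triangle and of separating
triangles.

\section{The proof}

A {\em near-triangulation} is a $2$-connected plane graph $G$ whose bounded
faces are triangles. Its outer cycle is denoted by $B(G)$. The vertices and
edges of $B(G)$ are {\em boundary} vertices and edges, and the other vertices
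are {\em interior}. A {\em chord} is a non-boundary edge with both ends on
$B(G)$.

In Theorem \ref{main} we may assume that the graph is a near-triangulation.
Indeed, extend it to a plane triangulation, subdivide every added edge, and
insert in each bounded face a vertex joined to all vertices of that face.
Every new edge has a new end, so it is enough to give each new vertex four
colours that are used nowhere else.

\begin{definition}
A {\em rooted plane graph} $(G,v_1v_2)$ is a near-triangulation with a
specified boundary edge, the {\em root edge}, whose ends are the {\em root
vertices}. A $(\star,2)$-list assignment is {\em valid} for $(G,v_1v_2)$ if
interior vertices have at least $4$ colours and non-root boundary vertices
have at least $3$ colours.
\end{definition}

If $L$ is valid, then
\begin{equation}\label{sep}
L(u)\not\subseteq L(v)\quad\text{for every non-root vertex $u$ and every
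neighbour $v$ of $u$.}
\end{equation}

\begin{definition}
Let $L$ be valid for $(G,v_1v_2)$. A {\em ban} is a condition on a colouring
$f$, of one of the following two kinds, where $c$ and $d$ are colours.
\begin{itemize}
\item An {\em edge ban} is a condition $(f(x),f(y))\ne(c,d)$, where $xy$ is a
boundary edge other than the root edge.
\item A {\em vertex ban} is a condition $f(x)\ne c$, where $x$ is a non-root
boundary vertex that lies on no chord, and $L(x)-\{c\}\not\subseteq L(w)$ for
some boundary edge $xw$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm-ban}
Let $L$ be valid for a rooted plane graph $(G,v_1v_2)$.
\begin{enumerate}
\item[(A)] Every $L$-colouring of the root edge extends to an $L$-colouring
of $G$.
\item[(B)] Given one ban, all but at most one of the $L$-colourings of the
root edge extend to an $L$-colouring of $G$ that obeys the ban.
\end{enumerate}
\end{theorem}

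\begin{proof}
We use induction on $|V(G)|$, so assume that (A) and (B) hold for all smaller
rooted plane graphs. (There are none if $G$ is a triangle.)

It is enough to prove (B) for $G$, for all root edges and valid lists. To
deduce (A), let $(c_1,c_2)$ be an $L$-colouring of $v_1v_2$, and let $v_0v_1$
be the other boundary edge at $v_1$. Replace $L(v_1)$ by $\{c_1\}$ and
$L(v_2)$ by $\{c_1,c_2,c\}$, where $c$ is a new colour. These lists are valid
for $(G,v_0v_1)$, and $v_0v_1$ has at least two colourings. By (B), one of
them extends to a colouring $f$ with $(f(v_1),f(v_2))\ne(c_1,c)$. This forces
$(f(v_1),f(v_2))=(c_1,c_2)$.

We now prove (B).

\medskip
\noindent{\bf Case 1} $G$ has a chord $uv$.

The chord splits $G$ into smaller rooted plane graphs $(G_1,v_1v_2)$ and
$(G_2,uv)$, and $L$ is valid for both. As a vertex ban cannot be at $u$ or
$v$, the given ban is a ban of $G_1$ or of $G_2$. If it is a ban of $G_1$,
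apply (B) to $G_1$ and then (A) to $G_2$. If it is a ban of $G_2$, then by (B)
there is a pair $(c,d)$ such that every $L$-colouring of $uv$ other than
$(c,d)$ extends to $G_2$ obeying the ban. Now apply (B) to $G_1$ with the edge
ban $(f(u),f(v))\ne(c,d)$.

\medskip
\noindent{\bf Case 2} $G$ has no chord.

Let $g_1,g_2$ be distinct $L$-colourings of the root edge. We must extend one
of them to an $L$-colouring that obeys the ban. Shrink $L(v_i)$ to
$\{g_1(v_i),g_2(v_i)\}$ for $i=1,2$. Then $L$ is still valid and the ban is
still a ban. As $g_1\ne g_2$, at most one vertex has a list of size $1$.

We shall give a colour $a$ to one boundary vertex $x$, and keep a colour $b$
off the next boundary vertex $y$.

\begin{claim}\label{clm}
There are consecutive vertices $w,x,y$ of $B(G)$, with $x$ non-root and
$|L(y)|\ge2$, and there are colours $a\in L(x)-L(w)$ and $b$, such that
$S=L(y)-\{b\}$ has the following properties.
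\begin{enumerate}
\item[(i)] $a\notin S$, and the ban is obeyed whenever $f(x)=a$ and
$f(y)\in S$.
\item[(ii)] If $y$ is non-root, then $S\cup\{a\}$ contains $L(x)$ or $L(y)$.
\end{enumerate}
\end{claim}

\noindent{\bf Proof of Claim \ref{clm}}
For a vertex ban $f(x)\ne c$, take $w$ as in the definition, and let $xy$ be
the other boundary edge at $x$. If $|L(y)|=1$, then
$L(x)-\{c\}\not\subseteq L(y)$, and we interchange $w$ and $y$. Thus
$|L(y)|\ge2$. Any choice of $a=b\in L(x)-(L(w)\cup\{c\})$ satisfies (i)
and (ii).

For an edge ban $(f(x),f(y))\ne(c,d)$, we may assume that $x$ is non-root. Let
$wx$ be the other boundary edge at $x$. If $f(x)\ne c$ or $f(y)\ne d$ is a
vertex ban, apply the previous paragraph to it. Assume neither is. Then
$L(x)-\{c\}\subseteq L(w)\cap L(y)$. Hence $|L(y)|\ge2$, and by \eqref{sep},
$c$ lies in $L(x)$ but in neither $L(w)$ nor $L(y)$. So $a=c$ and $b=d$
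satisfy (i). If $y$ is non-root, then $d\notin L(x)$ by symmetry, so
$L(x)-\{c\}\subseteq S$. This gives (ii) and proves the claim.

\medskip

Let $w,z_1,\ldots,z_k,y$ be the neighbours of $x$, in their order around $x$.
As $G$ has no chord, the $z_i$ are interior vertices. Let $G'=G-x$, and obtain
$L'$ from $L$ by removing $a$ from the lists of $z_1,\ldots,z_k$. Either $G'$
is just the root edge, or $G'$ is a near-triangulation whose boundary is $B(G)$
with $x$ replaced by $z_1,\ldots,z_k$, and $L'$ is valid for $(G',v_1v_2)$. It
suffices to extend $g_1$ or $g_2$ to an $L'$-colouring $f$ of $G'$ with
$f(y)\ne b$. Indeed, by (i) and since $a\notin L(w)$, putting $f(x)=a$ then
gives an $L$-colouring of $G$ that obeys the ban.

Assume $y$ is a root vertex. As $|L(y)|\ge2$, we have $g_j(y)\ne b$ for some
$j$. This $g_j$ extends to $G'$, trivially or by (A).

Assume $y$ is non-root. Then $B(G)$ has at least four vertices, so $k\ge1$, as
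otherwise $wy$ would be a chord. Let $z$ be the first of $z_1,\ldots,z_k$ that
is adjacent to $y$. If $z=z_k$, let $H=G'$. Otherwise $yz$ is a chord of $G'$,
and we let $H$ be its side containing the root edge; by (A), every
$L'$-colouring of $H$ extends to the other side. In both cases $yz$ is a
boundary edge of $H$, and by the choice of $z$, the vertex $y$ lies on no
chord of $H$.

Since $z$ is adjacent to both $x$ and $y$, \eqref{sep} and (ii) give
$S\cup\{a\}\not\subseteq L(z)$. So there is $s\in S$ with
$\{a,s\}\not\subseteq L(z)$. Replace $L'(z)$ by $L(z)-\{a,s\}$, which has at
least three colours. Now $L'$ is valid for $(H,v_1v_2)$, and $f(y)\ne b$ is a
vertex ban of $H$, because $s\in S-L'(z)$. By (B), one of $g_1,g_2$ extends to
an $L'$-colouring $f$ of $H$ with $f(y)\ne b$, as required.
\end{proof}

To obtain Theorem \ref{main}, colour the ends of any boundary edge differently
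from their lists and apply (A).

\section{Remarks and Questions}

Theorem \ref{thm-ban} also yields the stronger technical statement
\cite[Theorem 2]{Zhu}. Its first alternative is (A). In its second
alternative, the root edge has two permitted colourings, and one non-root
boundary vertex $x$ has only two colours. The hypothesis on $x$, as normalised
there, says that once the side away from the root of every chord at $x$ is cut
off, some boundary edge $xw$ has $|L(x)\cap L(w)|\le1$. Add a new colour $c$
to $L(x)$, apply (B) with the vertex ban $f(x)\ne c$, and colour the removed
parts by (A).

The condition $L(x)-\{c\}\not\subseteq L(w)$ in a vertex ban cannot be
dropped. In the triangle $v_1v_2x$ with $L(v_1)=L(v_2)=\{1,2\}$ and
$L(x)=\{1,2,3\}$, both colourings of the root edge force $f(x)=3$. With the
edge ban $(f(x),f(v_1))\ne(3,1)$, the same triangle shows that the exception
in (B) can occur.

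The last step of the proof compares colours along all three edges of the
triangle $xyz$, so it does not carry over to correspondence colouring. This is
to be expected, as Smith-Roberge \cite{Smith} showed that the correspondence
version of Theorem \ref{main} is false.

The companion problem below is due to \v{S}krekovski \cite{Skr}. As far as we
know it is unsolved, and the present argument does not address it.

\begin{question}
Are all planar graphs $(3,1)$-choosable?
\end{question}

\begin{thebibliography}{9}

\bibitem{BCD}
Z. Berikkyzy, C. Cox, M. Dairyko, K. Hogenson, M. Kumbhat, B. Lidick\'{y},
K. Messerschmidt, K. Moss, K. Nowak, K. F. Palmowski and D. Stolee,
{\em $(4,2)$-choosability of planar graphs with forbidden structures},
Graphs Combin. 33 (2017), 751--787.

\bibitem{KTV}
J. Kratochv\'{i}l, Zs. Tuza and M. Voigt,
{\em Brooks-type theorems for choosability with separation},
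J. Graph Theory 27 (1998), 43--49.

\bibitem{Mirzakhani}
M. Mirzakhani, {\em A small non-$4$-choosable planar graph},
Bull. Inst. Combin. Appl. 17 (1996), 15--18.

\bibitem{Skr}
R. \v{S}krekovski,
{\em A note on choosability with separation for planar graphs},
Ars Combin. 58 (2001), 169--174.

\bibitem{Smith}
E. Smith-Roberge,
{\em On the choosability with separation of planar graphs and its
correspondence colouring analogue}, arXiv:2203.13348.

\bibitem{Thomassen}
C. Thomassen, {\em Every planar graph is $5$-choosable},
J. Combin. Theory Ser. B 62 (1994), 180--181.

\bibitem{Voigt}
M. Voigt, {\em List colourings of planar graphs},
Discrete Math. 120 (1993), 215--219.

\bibitem{Zhu}
X. Zhu, {\em List $4$-colouring of planar graphs}, arXiv:2203.16314;
J. Combin. Theory Ser. B 162 (2023), 1--12. Numbering and comparisons refer to
the arXiv version.

\end{thebibliography}

\end{document}
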